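\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Dominance Drawing of Learning Spaces\\ in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, for every fixed $k$, the complexity of testing whether a learning space (the graph of an antimatroid) has a $k$-dimensional dominance drawing, or equivalently whether its order dimension is at most $k$. We give a polynomial time algorithm for $k=3$, although the same question is NP-complete for arbitrary partial orders. For every $k\ge4$ the problem is NP-complete, even for learning spaces of convex dimension at most $k+1$.
\end{abstract}

\section{Introduction}

A \emph{dominance drawing} of a directed acyclic graph places its vertices in $\mathbb R^k$ so that one vertex can reach another exactly when it is no greater in any coordinate. The least possible $k$ is the \emph{order dimension} of the reachability order~\cite{DM}. Two-dimensional drawings can be found efficiently, but Yannakakis~\cite{Yan} proved that testing for a $k$-dimensional drawing is NP-complete for each $k\ge3$. Felsner, Musta\c{t}\u{a}, and Pergel~\cite{FMP} showed that the case $k=3$ remains hard for orders of height two.

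This paper concerns \emph{learning spaces}, the graphs of antimatroids, which describe how a student can pass from one state of knowledge to another~\cite{DF}. Eppstein~\cite{Epp06} characterized those with two-dimensional dominance drawings: they are the $st$-planar ones, and they arise from arrangements of quadrants. It follows that order dimension two coincides with \emph{convex dimension} two, and convex dimension can be computed in polynomial time. This approach stops at dimension two, because a learning space of order dimension three can have arbitrarily large convex dimension~\cite{Epp08,KT}. Eppstein~\cite{Epp08} asked for the complexity of computing the order dimension of a learning space. To our knowledge, neither an efficient algorithm nor a hardness result was known for any $k\ge3$.

We answer this question in every fixed dimension. Three-dimensional learning spaces can be recognized and drawn in polynomial time (Theorem~\ref{thm:three}). In every higher dimension, recognition is NP-complete, even when the convex dimension exceeds the target dimension by at most one (Theorem~\ref{thm:four}).

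Our algorithm first reduces the problem to 3-coloring a graph. It then sweeps through the learning space. As long as the colors along the sweep are forced, the remaining choices form an instance of 2-satisfiability. The main work is to show that, whenever they stop being forced, the effect of the past on the future can be summarized in one of polynomially many ways.

\section{Learning Spaces}

An \emph{antimatroid} is a finite family of finite sets, called \emph{states}, that contains $\emptyset$, is closed under unions, and has in every nonempty state an element whose removal leaves a state. Its \emph{learning space} has an edge from $S$ to $S\cup\{x\}$ whenever both are states, and reachability in this graph is inclusion. We write $E$ for the union of the states and $n$ for $|E|$. Running times are measured in terms of the number of states, which exceeds~$n$.

An \emph{$x$-path} is a minimal state $P$ containing the element $x$, which we call its \emph{endpoint} $e(P)$. We use the following immediate facts throughout. Every state containing $x$ contains an $x$-path. A state properly contained in a path $P$ misses $e(P)$, and $P\setminus\{e(P)\}$ is a state. A minimal state not contained in a given set $T$ is a path, and its endpoint is its only element outside $T$. The \emph{convex dimension} is the least number of inclusion chains covering the paths~\cite{ES}.

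A linear order of $E$ \emph{supplies} a path $P$ if every element preceding $e(P)$ belongs to~$P$. The next lemma restates the description of dimension by critical pairs (see~\cite{KT}). Its coordinates extend the planar ones of~\cite{Epp06}.

\begin{lemma}\label{lem:orders}
A learning space has order dimension at most $k$ if and only if there are orders $\sigma_1,\dots,\sigma_k$ of $E$ such that each path is supplied by one of them. Such orders give a dominance drawing in $\{0,\dots,n\}^k$.
\end{lemma}

\begin{proof}
Given the orders, let $X_i(S)$ be the length of the longest prefix of $\sigma_i$ contained in~$S$. These coordinates are monotone. If $S\not\subseteq T$, then $S$ contains a path whose endpoint is outside $T$, and if $\sigma_i$ supplies it then $X_i(S)>X_i(T)$.

Conversely, take $k$ linear orders of the states whose intersection is inclusion. Let $M_x$ be the largest state missing $x$, and let $\sigma_i$ sort the elements $x$ by the position of $M_x$ in the $i$th order. An $x$-path $P$ is not contained in $M_x$, so it comes after $M_x$ in some order, say the $i$th. If $y$ precedes $x$ in $\sigma_i$, then $P$ also comes after $M_y$. Hence $P\not\subseteq M_y$, and $y\in P$.
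\end{proof}

Call paths $P$ and $Q$ \emph{adjacent} if $e(P)\notin Q$ and $e(Q)\notin P$. No order supplies two adjacent paths. The resulting \emph{conflict graph} is the copoint graph of Morris~\cite{Mor}, whose connection with order dimension was studied by Beagley~\cite{Bea}. All colorings below are proper.

\begin{lemma}\label{lem:color}
For any 3-coloring of the conflict graph, there are orders $\sigma_1,\sigma_2,\sigma_3$ such that $\sigma_i$ supplies every path of color $i$.
\end{lemma}

\begin{proof}
Write $x\to y$ if some $x$-path of color $i$ misses $y$. It suffices to show that this relation is acyclic, for then any topological order serves as $\sigma_i$. Suppose otherwise, and take a shortest cycle. Its length is at least three, since the coloring is proper. A minimal state meeting the cycle is a path $X$ whose endpoint $x$ is its only element on the cycle. Let $w\to x\to y$ be the cycle arcs at $x$, witnessed by paths $P_w$ and $P_x$.

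Neither $w\to y$ nor $x\to w$ holds. So $P_w$ contains a $y$-path $Y$, which misses $w$ and $x$, and $P_x$ contains a $w$-path $W$, which misses $x$ and $y$. The paths $W,X,Y$ form a triangle, so one of them has color $i$. But $X$ is adjacent to $P_w$, $Y$ is adjacent to $P_x$, and if $W$ had color $i$ then $w\to y$ would hold.
\end{proof}

Thus the order dimension is at most three exactly when the conflict graph is 3-colorable. We call a 3-coloring, together with such orders, a \emph{solution}. In a solution, if a path of color $i$ misses $y$, then its endpoint precedes $y$ in $\sigma_i$.

\section{Frames}

A \emph{frame} on a state $F$ consists of a linear order $<$ of $F$ whose prefixes are states, and, for each $x\in F$, a color $c(x)$ and an $x$-path $\varphi(x)$ contained in the prefix ending at~$x$. Elements outside $F$ are \emph{future} elements, and we regard them as greater than all elements of~$F$. A coloring \emph{obeys} the frame if it gives each $\varphi(x)$ the color $c(x)$. Every frame has two properties:

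\begin{description}
\item[\textbf{[F1]}] A path that misses $x\in F$, and whose endpoint is greater than $x$, is adjacent to~$\varphi(x)$.
\item[\textbf{[F2]}] For $x\in F$, every $x$-path other than $\varphi(x)$ misses an element less than $x$.
\end{description}

A frame is \emph{settled} if every state that misses two differently colored elements of $F$ is contained in $F$. We build all frames from the empty one in \emph{rounds}. If the current frame is settled, a \emph{free round} appends one element, with any color. Otherwise we perform a \emph{forced round}. For $i=1,2,3$ in turn, we go through the states that miss elements of the old $F$ of both colors other than $i$. We build up each such state one element at a time, appending each new element $x$ with color $i$ and choosing $\varphi(x)$ within the part already built. By F1, a coloring that obeys the frame before a forced round also obeys it afterwards. If $F_r$ is the state reached after $r$ rounds (empty for $r\le0$), then:

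\begin{description}
\item[\textbf{[F3]}] A state that misses two differently colored elements of $F_r$ is contained in $F_{r+1}$. Each round appends at most three monochromatic intervals.
\end{description}

Now fix a settled frame on $F$. A path is \emph{inner} if it is contained in $F$, and \emph{outer} otherwise. A \emph{hole} is an element of $F$ missed by some state that is not contained in $F$. The set $H$ of holes depends only on $F$. Let $H_i$ be the set of holes of color $i$. An outer path has \emph{class $i$} if it misses an element of $H_i$. Since the frame is settled, no path has two classes.

\begin{lemma}\label{lem:class}
A path of class $i$ is adjacent to some $\varphi(x)$ with $c(x)=i$, and its endpoint is future or lies in $H_i$. An outer path adjacent to an inner path has a class. Two adjacent outer paths either have a common class or both have future endpoints.
\end{lemma}

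\begin{proof}
Let $P$ be outer with $e(P)\in F$. By F2 it misses some $x<e(P)$. The state $P\setminus\{e(P)\}$ is not contained in $F$, so $x$ and $e(P)$ lie in the same $H_i$. Hence $P$ has class $i$, and so does every outer path adjacent to it. The remaining statements follow from F1 and the definitions.
\end{proof}

Given a solution, call an element \emph{$i$-early} if it precedes all future elements in $\sigma_i$. The endpoint of an inner path of color $i$ is $i$-early, and a path of color $i$ with a future endpoint contains all $i$-early elements.

\begin{lemma}\label{lem:few-classes}
There is a constant $K$ such that, for every settled frame obeyed by a solution, each $H_i$ is a Boolean combination of $H$ and at most $K$ states.
\end{lemma}

\begin{proof}
Take $i=3$, and assume $H_3\ne\emptyset$. Let $h_j$ be the first element of $H_3$ in $\sigma_j$. Then $h_3$ is the least element of $H_3$, and we may assume $h_3\le h_1\le h_2$. For each $j$, choose a path $S_j$ that misses $h_j$ and whose endpoint is its only future element. We describe $H_3$ separately on three intervals of $F$. This suffices because intervals are differences of states.

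For $h\ge h_2$, we claim that $h\in H_3$ if and only if $h\notin S_1\cap S_2$. Elements of $F$ missed by $S_1$ or $S_2$ do lie in $H_3$. Conversely, suppose $h\in H_3\cap S_1\cap S_2$. An $h$-path within $S_1$ is inner and misses $h_1$, so its color is neither 1 nor 3. Thus $h$ is 2-early. Symmetrically it is 1-early, and $\varphi(h)$ shows it to be 3-early. Then every path with a future endpoint contains $h$, so $h$ is not a hole.

The other two intervals are $[s,s')=[h_3,h_1)$ and $[h_1,h_2)$. Build up the chosen path missing $s$, one element at a time. Let $b$ be the first element added that is future, or that belongs to $H_3$ and exceeds $s$. Let $J$ be the state just before $b$. If $b\in H_3$, then a $b$-path within $J\cup\{b\}$ has a color $j\ne3$ by F1. It contains $h_j$, so $h_j\ne s$. Hence $h_j\ge s'$ and $h_j>s$, and the choice of $b$ gives $b=h_j$. In either case $b\ge s'$.

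Let $s'$ be appended in round $r$. Then $J\cup\{b\}\not\subseteq F_{r-1}$, so by F3 the elements of $F_{r-2}$ missed by $J\cup\{b\}$ all have one color. Also, $J$ misses $s$ and every greater element of $H_3$. Therefore $H_3$ agrees with $H\setminus J$ on $[s,s')\cap F_{r-2}$. The rest of $[s,s')$ lies in two rounds, and so consists of at most six monochromatic intervals.
\end{proof}

\section{Shadows}

A \emph{partial coloring} for a settled frame is a 3-coloring of the inner paths and the paths that have a class, obeying the frame. A \emph{component} is a connected component of the subgraph induced by one class. Paths of class $i$ avoid color $i$, so the color of one path determines the coloring of its component. A component of class $i$ is \emph{pushed} if one of its paths is adjacent to an inner path whose color is not $i$.

The \emph{shadow} of a path $P$ with color $i$ and future endpoint $y$ is the set of triples $(y,z,i)$ for which $z$ is a future element outside $P$. Other paths have empty shadows. The shadow of a coloring is the union of the shadows of the paths in its pushed components. A triple $(y,z,i)$ is \emph{true} in a solution if $y$ precedes $z$ in $\sigma_i$. The shadow of every path is true in the solution that colors it.

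\begin{lemma}\label{lem:exchange}
Take two settled frames with the same sets $F,H_1,H_2,H_3$. Let $\rho$ be a partial coloring for the first, and $\chi$ a solution obeying the second. If the shadow of $\rho$ is true in $\chi$, then the restriction of $\rho$ to the inner paths extends to a 3-coloring of all paths.
\end{lemma}

\begin{proof}
Use $\rho$ on the inner paths and on the components pushed in $\rho$, and use $\chi$ elsewhere. Let $P$, colored by $\rho$, be adjacent to $Q$, colored by $\chi$. If $P$ is inner, then $Q$ lies in an unpushed component of some class $i$, so $\rho(P)=i\ne\chi(Q)$. Otherwise $P$ and $Q$ have no common class, and by Lemma~\ref{lem:class} both endpoints are future. The triple $(e(P),e(Q),\rho(P))$ is then in the shadow of $\rho$, so it is true in $\chi$. As $Q$ misses $e(P)$, it cannot have color $\rho(P)$.
\end{proof}

The following lemma is the heart of the algorithm.

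\begin{lemma}\label{lem:few-shadows}
From $F,H_1,H_2,H_3$ we can compute in polynomial time a list of sets of triples with the following property. For every solution obeying a settled frame with these four sets, some listed set contains the shadow of the solution and consists of true triples.
\end{lemma}

\begin{proof}
Fix the solution and the frame. The required set will be a union of six sets, one for each choice of a class and a color for the pushing inner path. By symmetry, we treat components of class 3 pushed by color 1. We construct a set of true triples that is computable from $F$, $H_3$, and a bounded number of states and elements, which we call \emph{parameters}. The list is obtained by trying all values of the parameters.

Let $y_1,y_2,\dots$ be the future elements in the order $\sigma_2$. Call a state \emph{short} if it misses a 1-early element of $H_3$. Within a short state, every path with a future endpoint has color 2. Hence the future elements of a short state form an initial segment of $y_1,y_2,\dots$.

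An \emph{entry} is a pair $(P,W)$ of adjacent paths, where $P$ is inner with color 1 and $W$ has class 3. Then $W$ is short and has color 2. The \emph{depth} of the entry is $\min(e(P),e(W))$, an element of $H_3$. For a path $R$ of class 3, let $h(R)$ be the least element of $H_3$ that it misses.

Let $t$ be the largest index for which there is an entry $(P^*,W^*)$ with these two properties: $y_t\in W^*$, and its depth is less than $h(R)$ for every class-3 path $R$ of color 1 with endpoint among $y_1,\dots,y_t$. If there is no such index, let $t=0$. Put $Y=\{y_1,\dots,y_t\}$. Among class-3 paths of color 1 with endpoint in $Y\cup\{y_{t+1}\}$, let $R_0$ minimize $h(R_0)$, if there are any. By the maximality of $t$,
\begin{equation}\label{eq:depth}
\text{every entry $(P,W)$ with $y_{t+1}\in W$ has depth at least $h(R_0)$,}
\end{equation}
and in particular $R_0$ exists if such an entry does.

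Delete $F\cup Y$ from $\sigma_1$ and $\sigma_2$. Let $C$ be the longest common prefix of the remaining sequences, and let $u_1\ne u_2$ be their next elements, if any. An \emph{exit} is a class-3 path whose endpoint is its only future element outside $Y\cup C$. An exit of color $i$ has endpoint $u_i$, so its endpoint determines its color.

A class-3 path with endpoint $y\in C$ has no future element outside $Y\cup C$, since a path for that element within it would have to contain $y$. Thus $Y$, together with those elements of $C$ that occur in class-3 paths, is the future part of a state. The set $Y$ is also the future part of a state, namely a $y_t$-path within $W^*$, or $\emptyset$. With these two states and $u_1,u_2$ as parameters, we can recognize the exits and their colors.

\smallskip\noindent\emph{The triples.} We include three groups, omitting any rule that refers to an object that does not exist.
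\begin{description}
\item[\textbf{[T1]}] Take as a parameter a short state with the most future elements. The shadows of the paths within it, with color 2, consist of all true triples $(y,z,2)$ with $y$ in this state. Include them, and do the same with colors 1 and 2 exchanged.
\item[\textbf{[T2]}] For each class-3 path $Q$ with endpoint $y\in C$, and each future $z\notin Y\cup Q$, include $(y,z,1)$ and $(y,z,2)$. These are true because $Q$ contains all of $C$ up to $y$.
\item[\textbf{[T3]}] Include the shadows of all paths in \emph{known} components. A component of class 3 is known if it contains
(a) a path adjacent to $P^*$, or
(b) an exit, or
(c) a path $W$ that contains an exit of color 2 and is adjacent to some path $Z\subset R_0$ with $e(Z)\in H_3$ and $e(Z)>h(R_0)$.
\end{description}
To recognize known components we use as further parameters $P^*$, $R_0$, and the prefix of the frame ending at $h(R_0)$. Their colorings are also determined. In case (a) the path has color 2, and case (b) was treated above. In case (c), $Z$ does not have color 3, by F1. If it had color 2, then $e(Z)$ would precede $e(R_0)$, and hence $u_2$, in $\sigma_2$. Then $e(Z)$ would lie in the exit within $W$, contradicting adjacency. So $Z$ has color 1 and $W$ has color 2.

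It remains to show that these groups contain the shadows of all paths in any component $\Gamma$ that has an entry $(P,W)$ with $W\in\Gamma$. Call a path \emph{far} if it contains a future element outside $Y\cup C$. Every far path of class 3 contains an exit.

\smallskip\noindent\emph{Case 1: $\Gamma$ contains a far path and a path that is not far.} Then two such paths are adjacent. An exit within the first is also adjacent to the second, so $\Gamma$ is known by~(b).

\smallskip\noindent\emph{Case 2: all paths of $\Gamma$ are far.} Since $W$ is short, it contains $y_{t+1}$ and an exit of color~2. The path $R_0$ contains the 1-early element $z=e(P)$, so (\ref{eq:depth}) gives $z>h(R_0)$. Let $Z$ be a $z$-path within $R_0$. We claim that $Z$ is adjacent to $W$, so that $\Gamma$ is known by~(c).

If not, $Z$ contains $x=e(W)$. Let $X$ be an $x$-path within $Z$. It misses $z$ and $e(R_0)$. By (\ref{eq:depth}) we have $x>h(R_0)$, so $X$ does not have color 3. If it had color 1, then $x$ would precede $z$ in $\sigma_1$ and so lie in $P$, contradicting the adjacency of $P$ and $W$. If it had color~2, then $x$ would precede $e(R_0)$, and hence $y_{t+1}$, in $\sigma_2$. This is also impossible, because a $y_{t+1}$-path within $W$ has color 2 and either equals $W$ or misses $x$.

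\smallskip\noindent\emph{Case 3: no path of $\Gamma$ is far.} Let $Q\in\Gamma$ have future endpoint $y$. First suppose $y\in C$. If $Y\subseteq Q$, the shadow of $Q$ is in T2. If $Q$ misses some $y'\in Y$, then a $y'$-path within $W^*$ is adjacent to both $Q$ and $P^*$, so $\Gamma$ is known by (a).

Now suppose $y\in Y$. If $Q$ has color 2, its shadow is in T1, since $y\in W^*$. If $Q$ has color 1, it has a neighbor of color 2 in $\Gamma$, whose endpoint $x$ precedes $y$ in $\sigma_2$. A $y$-path within $W^*$ has color 2 and so contains $x$. Hence $W^*$ contains an $x$-path $X$ missing $y$, and $X$ is adjacent to $Q$.

If $x$ is 2-early, then $Q$ misses a 2-early element of $H_3$, and its shadow is in the second half of T1. So assume that $x$ is not 2-early. It is not 1-early either, since $Q$ misses it. Consequently every inner $x$-path has color 3. Let $d$ be the depth of $(P^*,W^*)$. Then $d<h(Q)\le x$, so by F1 no inner $x$-path misses $d$. But $X$ misses both $e(P^*)$ and $e(W^*)$, one of which is $d$, and so would any $x$-path within $P^*$. Therefore $X$ is outer and $x\notin P^*$. Thus $X$ belongs to $\Gamma$ and is adjacent to $P^*$, and $\Gamma$ is known by (a).
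\end{proof}

\section{Drawing in Three Dimensions}

We combine these lemmas with two standard tools. Coloring a graph from lists of at most two colors reduces to 2-satisfiability (see, e.g.,~\cite{Edw}). A dynamic program need keep only one of several interchangeable partial solutions (as in~\cite{BTV}).

\begin{theorem}\label{thm:three}
In polynomial time we can decide whether a learning space has order dimension at most three and, if it does, find a dominance drawing in $\{0,\dots,n\}^3$.
\end{theorem}

\begin{proof}
A \emph{key} is a tuple $(F,H_1,H_2,H_3,\Sigma)$ in which $F$ is a state, the $H_i$ are Boolean combinations as in Lemma~\ref{lem:few-classes}, and $\Sigma$ is on the list of Lemma~\ref{lem:few-shadows}. There are polynomially many keys. Under each key we store at most one \emph{record}: a settled frame with these sets $F,H_1,H_2,H_3$, and a partial coloring for it whose shadow lies in $\Sigma$. We start from the empty frame, and process records in order of increasing $|F|$.

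To process a record with $F\ne E$, choose an element $x\notin F$ such that $F\cup\{x\}$ is a state, and an $x$-path within that state. For each of the three colors, perform the corresponding free round, and then perform forced rounds until the frame is settled on some state $F'$. For each key matching the new frame, look for a partial coloring that agrees with the record on the paths contained in $F$ and has its shadow in the key's set~$\Sigma$. If one exists and the key has no record yet, store it.

This search takes polynomial time. By F1, F2, and Lemma~\ref{lem:class}, each path to be colored either has a prescribed color or is adjacent to a path with a prescribed color. So it has a list of at most two colors. The shadow condition only shortens these lists. Indeed, if an inner path adjacent to a component of class $i$ receives a color $j\ne i$, then the coloring of that component is determined. We delete $j$ from the inner path's list if the resulting shadows are not contained in $\Sigma$.

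A record with $F=E$ is a 3-coloring of the conflict graph, and Lemmas~\ref{lem:color} and~\ref{lem:orders} turn it into a drawing. We must show that such a record is found whenever a solution exists. Call a record \emph{extendible} if its coloring of the inner paths extends to a solution. The initial record is extendible.

Suppose that an extendible record with $F\ne E$ extends to $\chi$. Then $\chi$ obeys one of the three new frames. By Lemmas~\ref{lem:few-classes} and~\ref{lem:few-shadows}, this frame has a key whose set $\Sigma$ contains the shadow of $\chi$ and is true in $\chi$. The search for this key succeeds, so the key has a record, although that record may have come from a different frame. By Lemma~\ref{lem:exchange} it is extendible. As $F'$ is larger than $F$, repeating this argument reaches $E$.
\end{proof}

By Lemma~\ref{lem:orders}, a three-dimensional learning space has at most $(n+1)^3$ states. We may therefore list the states by graph search and stop if there are too many. The algorithm thus runs in time polynomial in $n$ even when the states are given only by a membership test.

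\section{From Circuits to Learning Spaces}

To show that four dimensions are hard, we use \emph{circuits} whose gates are arranged in rows. Wires join the outputs of each row to the inputs of the next, in left-to-right order. The last row is empty. A circuit is \emph{satisfiable} if its wires can be given values $0$ and $1$ that meet the conditions of all gates. There are four kinds of gate:
\begin{itemize}
\item A \emph{junction} has any numbers of inputs and outputs. If some input is 1, all outputs must be 1.
\item A \emph{source} has no input and one output, which must be 1.
\item A \emph{split} has one input and two outputs. If the input is 1, some output must be 1.
\item A \emph{nand} has two inputs, which must not both be 1, and no output.
\end{itemize}

\begin{lemma}\label{lem:circuit}
Satisfiability of these circuits is NP-hard.
\end{lemma}

\begin{proof}
De Berg and Khosravi~\cite{BK} proved 3-satisfiability NP-hard for formulas drawn without crossings as follows. The variables are segments of a horizontal line. Each clause is a horizontal segment joined to its variables by vertical legs. Clauses on one side of the line (say below) have only positive literals, and those on the other side have only negative literals. By doubling legs we may assume that each clause has three.

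Replace each variable by a junction whose inputs are its lower legs and whose outputs are its upper legs. Replace a positive clause by a source followed by two splits, which require one of its legs to be 1. For a negative clause, feed the middle leg to a split, and feed each output of the split, with the outer leg next to it, to a nand. These gates require one of the legs to be 0.

A satisfying assignment gives wire values by copying each variable to its legs. Conversely, given wire values, make a variable true when its junction has an input equal to 1. All wires run upward without crossings, so we can arrange the gates in rows by inserting junctions with one input and one output.
\end{proof}

We encode a circuit by five words, none of which repeats a letter. Each wire has two letters: an \emph{output letter} $b$, belonging to the gate below it, and an \emph{input letter} $a$, belonging to the gate above. We call them \emph{partners}. Each gate also has private \emph{internal letters} among $x,y,z,k$. Finally, there are \emph{markers} $p_r,q_r,m_r$ for each row $r$, and one further letter $d$.

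Table~\ref{tab:words} gives five words for each gate. Let $[j]_r$ be the concatenation of the $j$th words of the gates in row $r$, from left to right. In $[1]_r$ we insert after each input letter its partner, and in $[2]_r$ we insert after each output letter its partner. Let $A_r$ list the input letters of row $r$ from left to right. With products taken in order of increasing $r$, and $m_0$ omitted, define
\begin{gather*}
W_1=\prod_r p_r\,m_{r-1}\,[1]_r,\qquad
W_2=\prod_r m_r\,q_r\,p_r\,[2]_r,\\
W_3=\prod_r q_r\,m_{r-1}\,p_r\,A_r\,[3]_r,\qquad
W_j=d\prod_r q_r\,p_r\,[j]_r\quad(j=4,5).
\end{gather*}

\begin{table}[t]
\caption{The five words of each gate. For a junction, $a$ and $b$ stand for the sequences of all its input and output letters.}\label{tab:words}
\centering\small
\begin{tabular}{l|l|l|l|l|l}
gate & 1 & 2 & 3 & 4 & 5\\ \hline
junction & $a\,x$ & $b\,x$ & $x\,b$ & $x\,a\,k\,b$ & $k\,x\,a\,b$\\
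source & empty & $b\,x$ & $x\,b$ & $x\,b$ & $x\,b$\\
split & $a\,x\,y$ & $b_1x\,b_2y$ & $x\,y\,b_1b_2$ & $x\,a\,b_1y\,b_2$ & $b_1y\,x\,a\,b_2$\\
nand & $a_1x\,a_2y\,z$ & $x\,y\,z$ & $x\,z\,y$ & $x\,a_1k\,y\,a_2z$ & $k\,z\,x\,a_1y\,a_2$
\end{tabular}
\end{table}

The unions of prefixes of these words form an antimatroid with at most $(n+1)^5$ states. Each of its paths is a prefix of one of the words, so its convex dimension is at most five.

Write $u^j$ for the occurrence of a letter $u$ in $W_j$. An order \emph{supplies} $u^j$ if all its letters before $u$ occur before $u$ in $W_j$. By Lemma~\ref{lem:orders}, the order dimension is at most four exactly when four orders supply all occurrences. Occurrences $u^i$ and $v^j$ of distinct letters \emph{conflict} if $v$ does not occur before $u$ in $W_i$ and $u$ does not occur before $v$ in $W_j$. No order supplies two conflicting occurrences.

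\begin{table}[t]
\caption{The parts of three orders contributed by each gate; use the first line that applies. The last two columns name an order supplying each successive letter of the gate's fourth and fifth words.}\label{tab:modes}
\centering\small
\begin{tabular}{ll|l|l|l|l|l}
gate & case & $\alpha$ & $\beta$ & $\tau$ & word 4 & word 5\\ \hline
junction & outputs all 1 & $a\,x$ & $x\,b$ & $k$ & $\beta\alpha\tau\beta$ & $\tau\beta\alpha\beta$\\
 & otherwise & $x\,a$ & $b\,x$ & $k$ & $\alpha\alpha\tau\beta$ & $\tau\alpha\alpha\beta$\\ \hline
source & & empty & $x\,b$ & empty & $\beta\beta$ & $\beta\beta$\\ \hline
split & input 0 & $x\,a\,y$ & $b_1x\,b_2y$ & $b_1y\,x$ & $\alpha\alpha\beta\alpha\beta$ & $\tau\tau\tau\alpha\beta$\\
 & first output 1 & $a\,x\,y$ & $x\,b_1b_2y$ & $b_1y\,x$ & $\beta\alpha\beta\alpha\beta$ & $\tau\tau\tau\alpha\beta$\\
 & otherwise & $a\,x\,y$ & $b_1y\,x\,b_2$ & $x\,b_1y$ & $\tau\alpha\beta\alpha\beta$ & $\beta\beta\beta\alpha\beta$\\ \hline
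nand & first input 0 & $x\,a_1a_2y\,z$ & $z\,x\,y$ & $k\,x\,y\,z$ & $\alpha\alpha\tau\tau\alpha\alpha$ & $\tau\beta\alpha\alpha\beta\alpha$\\
 & otherwise & $a_1x\,y\,a_2z$ & $x\,z\,y$ & $k\,z\,x\,y$ & $\beta\alpha\tau\alpha\alpha\alpha$ & $\tau\tau\beta\alpha\alpha\alpha$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:complete}
If the circuit is satisfiable, four orders supply all occurrences.
\end{lemma}

\begin{proof}
Fix satisfying wire values. Let $[\alpha]_r$, $[\beta]_r$, and $[\tau]_r$ concatenate the words of Table~\ref{tab:modes} over the gates of row $r$. Let $[\mu]_r$ list the wires leaving row $r$ from left to right, writing $b\,a$ for a wire of value 1 and $a\,b$ for a wire of value 0. Put
\[
\alpha=\prod_r p_r[\alpha]_r,\quad \beta=\prod_r q_r[\beta]_r,\quad
\mu=\prod_r m_r[\mu]_r,\quad \tau=d\prod_r[\tau]_r,
\]
and append the missing letters to each of them arbitrarily.

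The word $W_1$ uses only $\alpha$ and $\mu$. The words $W_2$ and $W_3$ use $\alpha,\beta,\mu$, and the words $W_4$ and $W_5$ use $\alpha,\beta,\tau$. On finishing a gate, each word has acquired all letters contributed by that gate to those of $\alpha,\beta,\tau$ that it uses. Likewise, the wires in $\mu$ are acquired from left to right. Hence the markers, $d$, the inserted partners, and the letters of $A_r$ are all supplied, and the other letters can be checked one gate at a time.

In $W_1$, input letters of value 0 are supplied by $\mu$, and the rest by $\alpha$. In $W_2$ and $W_3$, a gate's input letters are already present when the gate is reached. In $W_2$, output letters of value 1 are supplied by $\mu$, those of value 0 and the $x$ of a source by $\beta$, and the rest by $\alpha$. In $W_3$, output letters, the $x$ of a source, and the $z$ of a nand are supplied by $\beta$, and the rest by $\alpha$. The suppliers for $W_4$ and $W_5$ are listed in Table~\ref{tab:modes}.
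\end{proof}

\begin{lemma}\label{lem:sound}
If four orders supply all occurrences, the circuit is satisfiable.
\end{lemma}

\begin{proof}
Color each occurrence by an order that supplies it. Call the color of $d^4$ by the name $\tau$. No occurrence in $W_1$, $W_2$, or $W_3$ has this color, since all of them conflict with~$d^4$. In the sequence $p_1^1,q_1^3,m_1^2,p_2^1,q_2^3,m_2^2,\dots$, any three consecutive occurrences conflict pairwise. So we may name the other colors so that every $p_r^1$ has color $\alpha$, every $q_r^3$ has color $\beta$, and every $m_r^2$ has color $\mu$. For a gate in row $r$:
\begin{itemize}
\item Its internal letters in $W_1,W_3,W_4,W_5$ conflict with $m_r^2$, and so avoid $\mu$.
\item Its input and internal letters in $W_1$ conflict with $q_r^3$, and so avoid $\beta$. Thus its internal letters in $W_1$ have color $\alpha$.
\item Its output letters in $W_2$, and $x^3$ if it is a source, conflict with $p_{r+1}^1$, and so avoid~$\alpha$.
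\item If it has a letter $k$, then $k^5$ conflicts with $p_{r+1}^1$, $q_{r+1}^3$, and $m_{r+1}^2$, and so has color~$\tau$.
\end{itemize}
For a wire with letters $b$ and $a$, the occurrence $b^2$ therefore has color $\beta$ or $\mu$, and $a^1$ has color $\mu$ or $\alpha$. These two occurrences conflict. Give the wire value 0 if $b^2$ has color $\beta$, and value 1 otherwise. In the latter case $a^1$ has color $\alpha$. We check each kind of gate.

If a junction had an input $a$ of value 1 and an output $b$ of value 0, then $x^4$ would conflict with $a^1$, $b^2$, and $k^5$, of colors $\alpha,\beta,\tau$. No color would be left for it.

In a source, $x^3$ has color $\beta$ and conflicts with $b^2$, so the output is 1.

Suppose a split has input 1 and both outputs 0. Then $x^4$ conflicts with $a^1$ and $b_1^2$, and so has color $\tau$. But $y^5$ conflicts with $x^1$, $b_2^2$, and $x^4$, of colors $\alpha,\beta,\tau$, which is impossible.

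Suppose a nand has both inputs 1. Then $x^4$ conflicts with $a_1^1$ and $k^5$, and so has color~$\beta$. The occurrence $z^3$ conflicts with $y^1$, and so also has color $\beta$. Next, $y^4$ conflicts with $a_2^1$ and $z^3$, and so has color $\tau$. But $z^5$ conflicts with $y^1$, $x^4$, and $y^4$, of colors $\alpha,\beta,\tau$, which is again impossible.
\end{proof}

\begin{theorem}\label{thm:four}
For every fixed $k\ge4$, it is NP-complete to decide whether a learning space has order dimension at most $k$. This holds even when all states are listed and the convex dimension is at most $k+1$.
\end{theorem}

\begin{proof}
The orders of Lemma~\ref{lem:orders} are a certificate, and Lemmas~\ref{lem:circuit}--\ref{lem:sound} prove hardness for $k=4$. To increase $k$ by one, take a new element $u$ and add the state $S\cup\{u\}$ for each state $S$. The only new path is $\{u\}$. An order supplying it begins with $u$, and so supplies no other path. Hence the order dimension increases by exactly one, and the convex dimension by at most one.
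\end{proof}

\section{Conclusions}

We have shown that dominance drawings of learning spaces can be found in polynomial time in up to three dimensions, and that their existence is NP-complete in every higher dimension. The threshold is one dimension higher than for general partial orders. The restriction on convex dimension in Theorem~\ref{thm:four} cannot be tightened, since convex dimension at most $k$ implies order dimension at most $k$.

The exponent of our algorithm is large, and we have not tried to reduce it. A practical algorithm would probably need a more direct description of three-dimensional learning spaces, comparable to the upright-quad drawings of the planar case. It would also be of interest to know how closely the order dimension of a learning space can be approximated in polynomial time.

\end{document}
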